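# Overgroups of symmetric spaces: their exact range, and their action after the Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin embedded the 54 classical series of pseudo-Riemannian symmetric spaces $G/H$ as open orbits in Grassmannians of larger groups $G^*$, and so obtained $L^2(G/H)$ by restricting a representation of $G^*$. We compute the action of the Lie algebra of $G^*$ after the Fourier transform of $G/H$, in every rank $r$ and every signature. It is given by differential-difference operators with at most $2r+1$ shifts. More generally, we transform every algebraic differential operator on every reductive symmetric space. We also determine the exact range of the embedding theorem: if the restricted root system is exceptional, no larger finite-dimensional Lie algebra acts, even locally.

## 1. Known results and what is new

Neretin [N1] realized each classical symmetric space $G/H$ as an open orbit in a Grassmannian $Y$ (or a product of two) of an *overgroup* $G^*\supset G$. He deduced that
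$$L^2(Y)|_G=\bigoplus_i L^2(G/H_i),$$
where the sum runs over the open orbits. This leaves two questions.

**Which spaces have overgroups?** Nagano [Na] treated global actions on compact symmetric spaces. Makarevich [Ma] listed the open symmetric orbits in symmetric $R$-spaces, and Bertram [Be] related these to Jordan triple systems. Ruzzi [R] described the smooth completions of Picard number one. Chen and Leung [CL] recently gave new models for the same 54 series. All these works assume compactness or a particular kind of ambient space.

**How does the overgroup act in the spectral decomposition?** The displayed isomorphism describes only the action of $G$. In [N2, §8] Neretin asked for explicit operators of the Lie algebra of $G^*$, "at least for rank 1". In [N3] he conjectured that such problems are always solvable. The solved cases known to me are:

- rank-one examples [N2, Mo, N5];
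- the groups $GL(2,\mathbb R)$ and $GL(2,\mathbb C)$ [N4];
- a related restriction problem, from $GL(n+1,\mathbb C)$ to $GL(n,\mathbb C)$ [N6].

For radial functions there are also the difference operators of Cherednik [Ch].

**New results.**

- Theorem A answers the first question with no assumption on the overalgebra except finite dimension. Its existence half is due to [N1, Ma]; the new part is the local rigidity statement.
- Theorem B is an operational calculus for all reductive symmetric spaces, including those without an overgroup.
- Theorem C answers the second question for all 54 series and for the exceptional spaces of Theorem A(a). As in [N4], the answer is an identity for the analytically continued principal series transform of test functions.

The proofs use the familiar method of tensoring Verma modules with finite-dimensional modules. They also use Casimir recursions in the style of Harish-Chandra and [ABRR], and the commutator with the Laplacian from [BÓØ].

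## 2. Statements

### Notation

Let $\mathbf G$ be a connected reductive group with an involution $\sigma$, and let $\mathbf H$ be an open subgroup of $\mathbf G^\sigma$, all defined over $\mathbb R$. Put $\mathbf X=\mathbf G/\mathbf H$, with base point $o$. Put $G=\mathbf G(\mathbb R)^0$ and $X=G\cdot o$.

Lie algebras are complex unless marked otherwise, and $\mathfrak g=\mathfrak h\oplus\mathfrak q$. Let $B$ be a $\sigma$-invariant trace form of a faithful real representation. It defines a metric on $X$, the Laplacian $\Delta$, and the Casimir element $C$.

Choose a Cartan subspace $\mathfrak a=(\mathfrak a_k\oplus\mathfrak a_p)_{\mathbb C}$ of $\mathfrak q$, with $\mathfrak a_k$ compact and $\mathfrak a_p$ maximal split. We use the following notation:

- $\Sigma$ is the root system of $\mathfrak a$ in $\mathfrak g$, with multiplicities $m_\alpha$ and Weyl group $W$.
- $\Sigma_0$ is the set of roots vanishing on $\mathfrak a_p$.
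- $\Sigma^+$ is a positive system compatible with an order on $\mathfrak a_p^*$.
- $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$, where $\mathfrak m$ is the centralizer of $\mathfrak a$ in $\mathfrak h$.

We call $\Sigma$ *exceptional* if it is nonempty and all its components have type $E$, $F$ or $G$.

Choose a basis of root vectors $e_j\in\mathfrak n$, with roots $\alpha_j$, such that $\bar e_j=-\sigma e_j$ is the dual basis of $\bar{\mathfrak n}$. Put
$$\rho=\tfrac12\sum_j\alpha_j,\qquad \chi(\lambda)=\langle\lambda,\lambda+2\rho\rangle .$$

Let $\Lambda\subset\mathfrak a^*$ be the character lattice of $\mathbf A/(\mathbf A\cap\mathbf H)$. On the open set $\mathbf{NA}\cdot o\cong\mathbf N\times\mathbf A/(\mathbf A\cap\mathbf H)$ put
$$K_\lambda(na\cdot o)=a^{-\lambda},\qquad\lambda\in\mathfrak a^*.$$
This function is multivalued unless $\lambda\in\Lambda$. It has weight $\lambda$ and is killed by $\mathfrak m+\mathfrak n$. By the Cartan–Helgason theorem [He, Ch. V],
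$$\mathbb C[\mathbf X]=\bigoplus_{\nu\in\Lambda^+}V_\nu,$$
where $\Lambda^+$ is the dominant part of $\Lambda$ and $V_\nu$ is irreducible with highest vector $K_\nu$.

### Standard overgroups

Let $\mathfrak l_{\mathbb R}$ be a real semisimple Lie algebra with an involution $\tau$ and an element $E$ such that
$$\tau E=-E,\qquad (\operatorname{ad}E)^3=\operatorname{ad}E.$$
Write $\mathfrak l(j)$ for the eigenspaces of $\operatorname{ad}E$, and $\mathfrak l=\mathfrak g\oplus V$ for the $\pm1$ eigenspaces of $\tau$. Let $G^*=\operatorname{Int}\mathfrak l_{\mathbb R}$, and let $Y$ be the real flag manifold of the parabolic subalgebra $\mathfrak l(0)+\mathfrak l(1)$.

The $G$-orbit of the base point is open in $Y$. It is the symmetric space $X=G\cdot E$, with $\sigma=\exp(\pi i\operatorname{ad}E)$. We call $G^*$ a *standard overgroup* of $X$, and we take $B$ to be the Killing form of $\mathfrak l$.

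The parabolics opposite to their $\tau$-image form a subset of full measure in $Y$. This subset is a finite union of orbits $X_i$ of the same kind. Let $\pi_s$ be the representation of $G^*$ on $(\frac12+2s)$-densities on $Y$. For imaginary $s$ it is unitary, and $\pi_s|_G=\bigoplus L^2(X_i)$.

Up to centres and components, all 54 overgroups of [N1] are standard. For a pair of complementary subspaces $(Q_1,Q_2)$, take $E=\frac12(\mathrm{pr}_{Q_1}-\mathrm{pr}_{Q_2})$. The involution $\tau$ is:

- conjugation by the semiinvolution, in Lists 1 and 3;
- minus the adjoint for the managing form, in List 4;
- the flip of $\mathfrak g\oplus\mathfrak g$, with $E$ replaced by $(E,-E)$, in Lists 2 and 5.

**Theorem A.** *Let $X$ be an irreducible semisimple symmetric space, considered up to local isomorphism.*

(a) *If $\Sigma$ is not exceptional, then $X$ has a standard overgroup, after multiplication by a flat factor in type $A$.*

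(b) *If $\Sigma$ is exceptional, then every finite-dimensional Lie algebra of smooth vector fields on a connected open subset of $X$ that contains $\mathfrak g_{\mathbb R}$ equals $\mathfrak g_{\mathbb R}$. Moreover, no product of $X$ with a flat space is an open symmetric orbit of a reductive algebraic subgroup in a flag manifold.*

### The Fourier transform

Choose a basis $\omega_1,\dots,\omega_k\in\Lambda^+$ of $\mathfrak a_p^*$ with $\langle\omega_i,\alpha\rangle>0$ for all $\alpha\in\Sigma^+\setminus\Sigma_0$. The polynomials $p_i=K_{\omega_i}$ are real on $X$. They are semi-invariant under the real parabolic $\mathbf P=Z_{\mathbf G}(\mathfrak a_p)\mathbf N$. Put
$$\Lambda_0=\{\nu\in\Lambda:\langle\nu,\alpha\rangle\ge0\ \text{ for all }\alpha\in\Sigma_0^+\}.$$
For $\nu\in\Lambda_0$, the function $K_\nu$ is a polynomial divided by a power of $p_1\cdots p_k$.

Let $O$ be a connected component of $\{p_1\cdots p_k\neq0\}\subset X$. For $\varphi\in C_c^\infty(X)$, $g\in G$ and $\lambda=(\nu,\kappa)\in\Lambda_0\times\mathbb C^k$, put
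$$\widehat\varphi(\lambda,g)=\int_O\varphi(gx)\,K_\nu(x)\prod_i|p_i(x)|^{\kappa_i}\,dx .$$
We suppress $O$ from the notation. The integral converges when all $\operatorname{Re}\kappa_i$ are large, and it continues meromorphically in $\kappa$ [A]. We also write $\lambda$ for the point $\nu+\sum\kappa_i\omega_i$ of $\mathfrak a^*$, and $\lambda+\mu$ for $(\nu+\mu,\kappa)$.

This is the unnormalized Fourier transform for the minimal principal series [BS], written with highest vectors of the inducing representations. For $G/K$ it is Helgason's transform. For a group it is the operator-valued transform, composed with a standard intertwining operator. The unitary axis is $\operatorname{Re}(\lambda+\rho)|_{\mathfrak a_p}=0$.

The transform is injective. Indeed, take $\kappa=0$ and $\nu\in\Lambda^+$, and sum over $O$. This recovers the integrals of $\varphi$ against all polynomials.

For $u\in U(\mathfrak g)$, let $R(u)$ be the corresponding left-invariant differential operator on $G$. Let $D^t$ denote the formal transpose of $D$. Every algebraic differential operator on $\mathbf X$ lies in a finite-dimensional $\mathbf G$-module of such operators.

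**Theorem B.** *Let $\mathcal V$ be such a module, and let $S$ be the set of its $\mathfrak a$-weights that lie in $\Lambda$.*

(a) *For each $\nu\in\Lambda_0$ there are linear maps $\mathcal V\ni D\mapsto u_\mu(D,\lambda)\in U(\bar{\mathfrak n})$, rational in $\kappa$ and independent of $O$, such that*
$$\widehat{D^t\varphi}(\lambda,g)=\sum_{\mu\in S,\ \nu+\mu\in\Lambda_0}\Big[R\big(u_\mu(g^{-1}\!\cdot D,\lambda)\big)\,\widehat\varphi(\lambda+\mu,\cdot)\Big](g).\tag{1}$$
*If $D$ has weight $\eta$, then $u_\mu(D,\lambda)$ has weight $\eta-\mu$. In particular, the orders are bounded independently of $\lambda$.*

(b) *Suppose that $\langle\nu,\alpha\rangle$ exceeds a constant depending on $\mathcal V$ for all $\alpha\in\Sigma_0^+$. (There is no condition if $\Sigma_0=\emptyset$.) Then the $u_\mu$ can be taken to be restrictions of rational functions on $\mathfrak a^*$. After cancellation, their poles lie on finitely many hyperplanes $\langle\lambda,\alpha\rangle=\mathrm{const}$, $\alpha\in\Sigma$.*

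*These functions are given by the following finite formulas. If $D$ has weight $\mu$, then*
$$u_\mu(D,\lambda)=\sum_{d\ge0}\ \sum_{j_1,\dots,j_d}\frac{2^d\,\big((e_{j_d}^2\cdots e_{j_1}^2\cdot D)K_\lambda\big)(o)}{\prod_{i=1}^d\big[\chi(\lambda+\mu)-\chi(\lambda+\mu+2\alpha_{j_1}+\dots+2\alpha_{j_i})\big]}.\tag{2}$$
*If $D$ has weight $\eta\ne\mu$, and the Casimir element $C_{\mathfrak m}$ of $\mathfrak m$ acts on $D$ by the scalar $t$, then*
$$u_\mu(D,\lambda)=\frac{2}{\chi(\lambda+\mu)-\chi(\lambda+\eta)-t}\sum_j\bar e_j\,u_\mu(e_j\cdot D,\lambda).\tag{3}$$

(c) *Let $\omega\in\Lambda^+$ and $\mu\in W\omega$. Let $f_\mu\in V_\omega$ have weight $\mu$ and satisfy $f_\mu(o)=1$. For the operator of multiplication by $f_\mu$, the sum* (2) *equals*
$$\prod_{\substack{\alpha\in\Sigma^+\ \mathrm{indivisible}\\ \langle\mu,\alpha\rangle<0}}\frac{c_\alpha(-\lambda-\rho)}{c_\alpha(-\lambda-\rho-\mu)},\tag{4}$$
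*where, with $z_\alpha=\langle z,\alpha\rangle/\langle\alpha,\alpha\rangle$,*
$$c_\alpha(z)=\frac{2^{-z_\alpha}\Gamma(z_\alpha)}{\Gamma\big(\frac{z_\alpha}2+\frac{m_\alpha}4+\frac12\big)\,\Gamma\big(\frac{z_\alpha}2+\frac{m_\alpha}4+\frac{m_{2\alpha}}2\big)}.$$

**Theorem C.** *Let $X$ have a standard overgroup. For $v\in V$ and $x\in\mathbf G\cdot E$, put $f_v(x)=B(v,x)$. There is an orthogonal basis $\varepsilon_1,\dots,\varepsilon_r$ of $\Lambda$ such that, for all $s\in\mathbb C$ and $\varphi\in C_c^\infty(X)$,*
$$\widehat{\pi_s(v)\varphi}(\lambda,g)=\sum_{\mu}\Big(s-\langle\lambda+\rho,\mu\rangle-\tfrac12\langle\mu,\mu\rangle\Big)\Big[R\big(u_\mu(f_{g^{-1}v},\lambda)\big)\widehat\varphi(\lambda+\mu,\cdot)\Big](g).\tag{5}$$
*The sum is over $\mu\in\{0,\pm\varepsilon_1,\dots,\pm\varepsilon_r\}$ with $\nu+\mu\in\Lambda_0$. The $u_\mu$ are those of Theorem B and do not depend on $s$. Theorem B(c) applies to each of the $2r$ nonzero shifts.*

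The subalgebra $\mathfrak g$ acts on $\widehat\varphi$ by infinitesimal left translations. Hence (5) determines the action of all of $\mathfrak l=\mathfrak g\oplus V$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $\mathbf G$ be a connected reductive subgroup of a complex semisimple group $\mathbf L$. Suppose that $\mathbf G$ has an open orbit $\mathbf G\cdot o$ in a flag variety $\mathbf Y$ of $\mathbf L$, with isotropy algebra $\mathfrak g^\sigma$. Then $\Sigma$ is not exceptional.*

*Proof.* Suppose that $\Sigma$ is exceptional. For $\beta\in\Sigma$ choose an $\mathfrak{sl}_2$-triple $(e,\beta^\vee,-\sigma e)$, and put
$$t_\beta=\exp(\pi i\beta^\vee)=\exp\pi(e+\sigma e)\in\mathbf H^0.$$
These elements generate a finite abelian group $\Phi$. The element $t_\beta$ acts on $\mathfrak g_{\pm\alpha}$ by $(-1)^{\alpha(\beta^\vee)}$. In types $E,F,G$ every root lies in a subsystem $A_2$, so $\alpha(\beta^\vee)=-1$ for some $\beta$. Hence $\mathfrak q^\Phi=\mathfrak a$.

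Let $Z$ be the component of $\mathbf Y^\Phi$ through $o$. It is smooth and projective, and $T_oZ=\mathfrak a$. For each $z\in Z$, the map $\mathfrak l^\Phi\to(T_z\mathbf Y)^\Phi$ is onto, because $\Phi$ is finite. So $Z_{\mathbf L}(\Phi)^0$ is transitive on $Z$, and $Z$ is a flag variety.

The Zariski closure of $\exp\mathfrak a$ is a torus in $Z_{\mathbf L}(\Phi)^0$ with an open orbit on $Z$. Therefore the image of $Z_{\mathbf L}(\Phi)^0$ in $\operatorname{Aut}Z$ has rank at least $\dim Z$. A nontrivial flag variety of a simple group has dimension at least the rank, with equality only for $\mathbb P^n$ under $PGL_{n+1}$. Thus $Z=\prod\mathbb P^{n_i}$, and $\mathfrak a$ is identified with a Cartan subalgebra of $\operatorname{Aut}Z$.

The group $N_{\mathbf H^0}(\mathfrak a)$ fixes $o$ and normalizes $\Phi$, so it acts on $Z$. Hence $W$ acts on $\mathfrak a$ through $\prod S_{n_i+1}$, extended by permutations of equal factors. A reflection in this group is either a transposition in one factor or an interchange of two factors $\mathbb P^1$.

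So $W$ is a reflection subgroup of a product of Weyl groups of types $A$ and $B$. Such subgroups have only components of types $A$, $B$ and $D$. This is a contradiction. ∎

*Proof of* (b). The last assertion follows from Lemma 1 by complexification.

For the first assertion, let $\mathfrak l_{\mathbb R}$ be the given Lie algebra. Let $\mathfrak s_{\mathbb R}$ be its isotropy algebra at a point $o$ of the open set. It contains no nonzero ideal. Indeed, the fields of an ideal satisfy a homogeneous linear system of ODEs along the flow lines of $\mathfrak g_{\mathbb R}$. If they all vanish at $o$, they therefore vanish everywhere.

After complexification we have
$$\mathfrak l=\mathfrak g+\mathfrak s,\qquad \mathfrak g\cap\mathfrak s=\mathfrak h,$$
and $\mathfrak s$ contains no nonzero ideal of $\mathfrak l$.

Split $(\mathfrak g,\mathfrak h)$ into irreducible complex pairs $(\mathfrak g_i,\mathfrak h_i)$. None is Hermitian, since Hermitian pairs have root system $C$ or $BC$. So each $\mathfrak q_i$ is a nontrivial irreducible $\mathfrak h_i$-module. Consequently $\mathfrak q^{\mathfrak h}=0$, and the $\mathfrak h$-submodules of $\mathfrak q=\mathfrak l/\mathfrak s$ are the partial sums $\mathfrak q_I$. The subalgebras between $\mathfrak h$ and $\mathfrak g$ are the $\mathfrak h+\mathfrak g_I$.

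*Step 1: $\mathfrak l$ is semisimple.* Suppose that $\mathfrak r\neq0$ is an abelian ideal. Then $U=\mathfrak r/(\mathfrak r\cap\mathfrak s)$ is identified with some $\mathfrak q_I\ne0$, and $\mathfrak g_I\subset\mathfrak s+\mathfrak r$. The projection $b:\mathfrak s+\mathfrak r\to U$ along $\mathfrak s$ is a 1-cocycle.

By Whitehead's lemma, there is $u\in U$ with $b(x)=x\cdot u$ for all $x\in\mathfrak g_I$. Since $b(\mathfrak h_I)=0$, the vector $u$ is $\mathfrak h_I$-invariant, so $u=0$. This contradicts $b(\mathfrak g_I)=U$.

*Step 2: $\mathfrak s$ is reductive.* Since $\mathfrak q^{\mathfrak h}=0$, the subalgebra $\mathfrak s$ is its own normalizer, and so it is algebraic. Suppose that its unipotent radical is nontrivial. By the Borel–Tits theorem, $\mathfrak s$ then lies in a proper parabolic subalgebra of $\mathfrak l$.

The group $\mathbf G$ has an open orbit in the corresponding flag variety. The isotropy algebra is some $\mathfrak h+\mathfrak g_I\neq\mathfrak g$. This is a symmetric subalgebra with exceptional root system, contrary to Lemma 1.

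*Step 3.* By Step 2, the Killing form of $\mathfrak l$ is nondegenerate on $\mathfrak s$. It defines an invariant holomorphic metric on the homogeneous space of $(\mathfrak l,\mathfrak s)$. On the open $\mathbf G$-orbit this is an invariant metric of a symmetric space, so its curvature at $o$ is $-[[x,y],z]$.

Thus $\mathfrak s$ acts on the tangent space $\mathfrak q$ by derivations of the triple product. The action is faithful, because its kernel is an ideal of $\mathfrak l=\mathfrak s\oplus\mathfrak s^\perp$. Each such derivation extends to a derivation of $\mathfrak g=[\mathfrak q,\mathfrak q]\oplus\mathfrak q$ commuting with $\sigma$, so it lies in $\operatorname{ad}\mathfrak h$. Hence $\mathfrak s=\mathfrak h$ and $\mathfrak l=\mathfrak g$. ∎

*Proof of* (a). For classical $\mathfrak g$ this is [N1]. In Cartan's list, four further complex pairs have non-exceptional $\Sigma$. Each has a standard complex overalgebra, obtained by complexifying a compact symmetric $R$-space [Na]:

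| $(\mathfrak g,\mathfrak h)$ | $\Sigma$ | $\mathfrak l$ | $V$ |
|---|---|---|---|
| $(\mathfrak f_4,\mathfrak{so}_9)$ | $BC_1$ | $\mathfrak e_6$ | $\mathbf{26}$ |
| $(\mathfrak e_6,\mathfrak{so}_{10}\oplus\mathbb C)$ | $BC_2$ | $\mathfrak e_6\oplus\mathfrak e_6$ | adjoint |
| $(\mathfrak e_7,\mathfrak e_6\oplus\mathbb C)$ | $C_3$ | $\mathfrak e_7\oplus\mathfrak e_7$ | adjoint |
| $(\mathfrak e_6\oplus\mathbb C,\mathfrak f_4)$ | $A_2$ | $\mathfrak e_7$ | $\mathbf{27}_\zeta\oplus\mathbf{27}^*_{-\zeta}$ |

In the last row a flat factor has been added, and $\zeta$ is a character of it. Restriction of scalars handles these complex spaces viewed as real spaces.

Now fix a real form of one of the pairs. In the last row, extend its conjugation to the centre so that $\bar\zeta=\zeta$ if it fixes the class of $\mathbf{27}$, and $\bar\zeta=-\zeta$ otherwise. In all four cases the conjugation then preserves $B|_{\mathfrak g}$ and the isomorphism class of $V$.

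By multiplicity one, the conjugation preserves the space of germs $\{f_v\}$ at $o$. By Lemma 3 below, $\mathfrak l=\mathfrak g\oplus\{\operatorname{grad}f_v\}$ as a space of vector fields. So $\mathfrak l$ acquires a real structure commuting with $\tau$. The element $E$ is real because $B(v,E)=f_v(o)$. ∎

## 4. Proof of Theorem B

### A decomposition lemma

We treat two parabolics $\mathbf P'=\mathbf L'\mathbf N'$ at once:

- **Case I:** $\mathbf P'=Z_{\mathbf G}(\mathfrak a)\mathbf N$, with $\mathfrak z=\mathfrak a$ and $\Lambda'=\Lambda$.
- **Case II:** $\mathbf P'=\mathbf P$, with $\mathfrak z=(\mathfrak a_p)_{\mathbb C}$ and $\Lambda'=\Lambda_0$.

In both cases $\sigma\mathbf P'$ is opposite to $\mathbf P'$. Hence
$$\mathbf P'\cdot o\cong\mathbf N'\times\mathbf L'/(\mathbf L'\cap\mathbf H)$$
is open in $\mathbf X$. By the Cartan–Helgason theorem, the regular functions on the second factor form $\bigoplus_{\nu\in\Lambda'}E_\nu$. Here $E_\nu$ is an irreducible $\mathbf L'$-module with highest vector $K_\nu$.

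Let $\kappa$ be the generic point of $\mathfrak z^*$, and let $\Bbbk=\mathbb C(\kappa)$. Put
$$\mathcal M=\Bbbk[\mathbf P'\cdot o]\,K_\kappa .$$
The logarithmic derivatives of $K_\kappa$ are regular on $\mathbf P'\cdot o$ and linear in $\kappa$. So all algebraic differential operators on $\mathbf X$ act on $\mathcal M$.

**Lemma 2.** *We have*
$$\mathcal M=\bigoplus_{\nu\in\Lambda'}\Bbbk\,U(\bar{\mathfrak n})K_{\nu+\kappa},$$
*and the summands are irreducible generalized Verma modules induced from $\mathfrak p'$. In Case I, if an element depends polynomially on $\kappa$, then its components have poles only on finitely many hyperplanes $\langle\kappa,\alpha\rangle=\mathrm{const}$, $\alpha\in\Sigma$.*

*Proof.* The algebra $\mathfrak n'$ acts locally nilpotently on $\mathcal M$, with invariants $\mathcal M_0=\bigoplus\Bbbk E_\nu K_\kappa$. Grade $U(\mathfrak n')$ and $U(\bar{\mathfrak n}')$ by nonnegative integers, using an element of $\mathfrak z$ with positive integer eigenvalues on $\mathfrak n'$.

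In the module induced from $E_\nu K_\kappa$, consider the Shapovalov map
$$S_{\nu,j}:U(\bar{\mathfrak n}')_j\otimes E_\nu\to\operatorname{Hom}\big(U(\mathfrak n')_j,E_\nu\big),\qquad w\mapsto(x\mapsto xw).$$
It is a square matrix, polynomial in $\kappa$. A nonzero vector in its kernel generates a proper submodule.

The induced module is irreducible if its highest weight $\xi$ satisfies $\langle\xi+\rho_{\mathfrak g},\beta^\vee\rangle\notin\mathbb Z_{>0}$ for all roots $\beta$ of $\mathfrak n'$ [Hu, §9.12]. Here $\beta$ and $\rho_{\mathfrak g}$ refer to a Cartan subalgebra of $\mathfrak g$ containing $\mathfrak a$. Each of these pairings is a nonconstant function of $\kappa$.

So $\det S_{\nu,j}$ is a nonzero polynomial, and it vanishes only on hyperplanes $\langle\kappa,\alpha\rangle=\mathrm{const}$. Thus every $S_{\nu,j}$ is invertible over $\Bbbk$, and the induced modules are irreducible over $\Bbbk$. They have distinct highest weights, so the natural map $U(\bar{\mathfrak n}')\otimes\mathcal M_0\to\mathcal M$ is injective.

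To prove surjectivity, let $F\in\mathcal M$ be killed by $U(\mathfrak n')_i$ for all $i>j$. Then $x\mapsto xF$ maps $U(\mathfrak n')_j$ into $\mathcal M_0$. By inverting finitely many $S_{\nu,j}$, we find $F'\in U(\bar{\mathfrak n}')_j\mathcal M_0$ that gives the same map. Then $F-F'$ is killed by $U(\mathfrak n')_i$ for all $i\ge j$. Induction on $j$ proves surjectivity, together with the claim about poles.

Finally, $U(\mathfrak g)K_{\nu+\kappa}=U(\bar{\mathfrak n})K_{\nu+\kappa}$ over $\Bbbk$, because $\mathfrak m+\mathfrak a+\mathfrak n$ acts on $K_{\nu+\kappa}$ by scalars. ∎

### Proof of (a)

In either case, put $\lambda=\nu+\kappa$. Lemma 2 gives a finite expansion
$$DK_\lambda=\sum_{\nu+\mu\in\Lambda'}u_\mu(D,\lambda)K_{\lambda+\mu},\qquad u_\mu(D,\lambda)\in\Bbbk\otimes U(\bar{\mathfrak n}).\tag{6}$$
Choose the $u_\mu$, with the stated weights, on a weight basis of $\mathcal V$, and extend linearly. In Case I they are unique.

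Only shifts $\mu\in S$ occur. To see this, note that $\mathcal VK_\lambda$ spans a space stable under $\mathfrak m+\mathfrak a+\mathfrak n$. Hence $U(\bar{\mathfrak n})\mathcal VK_\lambda$ spans a $\mathfrak g$-submodule. If its projection to an irreducible summand is nonzero, the projection is onto. The vector $K_{\lambda+\mu}$ does not lie in $\bar{\mathfrak n}$ times that summand. So $\mathcal V$ contains a vector of weight $\mu$.

Now use Case II. After division by $K_\lambda$, equation (6) is an identity of rational functions. The kernel $1_OK_\nu\prod|p_i|^{\kappa_i}$ has the same logarithmic derivatives on $O$ as $K_\lambda$. So (6) holds on $O$ for these kernels.

When all $\operatorname{Re}\kappa_i$ are large, the kernels are differentiable on $X$ to any prescribed order. Then (6) holds on all of $X$. Writing $K_\lambda$ for the kernel, we integrate by parts:
$$\widehat{D^t\varphi}(\lambda,g)=\int_X\varphi(gx)\,\big((g^{-1}\!\cdot D)K_\lambda\big)(x)\,dx.$$
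Differentiating $\widehat\varphi(\lambda,g)=\int_X\varphi\cdot(gK_\lambda)\,dx$ in $g$ gives
$$\big[R(u)\widehat\varphi(\lambda,\cdot)\big](g)=\int_X\varphi(gx)\,(uK_\lambda)(x)\,dx .$$
These two identities and (6) prove (1) when all $\operatorname{Re}\kappa_i$ are large. Meromorphic continuation gives the general case.

### Proof of (b)

Use Case I, so that (6) holds for generic $\lambda\in\mathfrak a^*$. Its poles are as stated, by Lemma 2.

Suppose that $\langle\nu,\alpha\rangle$ is large for all $\alpha\in\Sigma_0^+$. Then no polar hyperplane contains $\nu+(\mathfrak a_p^*)_{\mathbb C}$, and $\nu+S\subset\Lambda_0$. So (6) restricts to this affine subspace and gives (1) as before. It remains to compute the $u_\mu$.

Let $H_\rho\in\mathfrak a$ be dual to $\rho$, and let $C_{\mathfrak a}$ be the Casimir element of $\mathfrak a$. We have $\sum_j[e_j,\bar e_j]=2H_\rho$ and $\bar e_j\equiv e_j$ modulo $\mathfrak h$. Hence
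$$C=C_{\mathfrak m}+C_{\mathfrak a}+2H_\rho+2\sum_j\bar e_je_j,\tag{7}$$
$$C\equiv C_{\mathfrak a}-2H_\rho+2\sum_je_j^2\pmod{U(\mathfrak g)\mathfrak h}.\tag{8}$$
By (7), $C$ acts by $\chi(\lambda+\mu)$ on the summand generated by $K_{\lambda+\mu}$.

*Formula* (3). For $D$ as in (3), equation (7) gives
$$C(DK_\lambda)=\big(t+\chi(\lambda+\eta)\big)DK_\lambda+2\sum_j\bar e_j\big((e_j\cdot D)K_\lambda\big).$$
Projecting to the summand generated by $K_{\lambda+\mu}$ gives (3). The denominator is a nonconstant function of $\lambda$, since $\eta\ne\mu$. The recursion terminates because $\mathfrak n$ acts nilpotently on $\mathcal V$.

*Formula* (2). Let $F\in\mathcal M$ have weight $\lambda+\mu$. Its projection to that summand is $b(F)K_{\lambda+\mu}$ for a scalar $b(F)$, and
$$b(\Delta F)=\chi(\lambda+\mu)\,b(F).$$

Let $\psi$ be a polynomial on $\mathbf N$, and let $R_j$ be the left-invariant vector field on $\mathbf N$ defined by $e_j$. Computing $\Delta$ by the right action of (8), we obtain
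$$\Delta(\psi K_{\lambda+\eta})=\chi(\lambda+\eta)\,\psi K_{\lambda+\eta}+2\sum_j(R_j^2\psi)K_{\lambda+\eta-2\alpha_j}.$$

Write $F=\sum_\eta\psi_\eta K_{\lambda+\eta}$, where $\psi_\eta$ has weight $\mu-\eta$. The polynomial $\psi_\mu$ is constant, and it contributes its value to $b(F)$. For $\eta\neq\mu$, the last two displays give
$$b(\psi_\eta K_{\lambda+\eta})=\frac{2\sum_jb\big((R_j^2\psi_\eta)K_{\lambda+\eta-2\alpha_j}\big)}{\chi(\lambda+\mu)-\chi(\lambda+\eta)} .$$

Iterate this relation. The process terminates, since each $R_j$ raises the weight of a polynomial on $\mathbf N$. The surviving terms correspond to chains $\eta=\mu+2\alpha_{j_1}+\dots+2\alpha_{j_d}$. Such a chain has the denominator shown in (2), and its numerator is
$$2^d(R_{j_1}^2\cdots R_{j_d}^2\psi_\eta)(1)=2^d(e_{j_d}^2\cdots e_{j_1}^2F)(o).$$
The equality holds because polynomials of nonzero weight vanish at $1\in\mathbf N$. Taking $F=DK_\lambda$ and using $\mathfrak nK_\lambda=0$ gives (2).

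### Proof of (c)

This is an identity of rational functions attached to $\mathbf X$. We may therefore verify it on the noncompact Riemannian real form $NA\cdot o$. Put
$$I(F)=\int_{\bar N}F(\bar n\cdot o)\,d\bar n.$$
For $\lambda$ sufficiently antidominant, all functions in (6) decay on $\bar N$ faster than a prescribed power. Then $I$ kills the terms that are $\bar{\mathfrak n}$-derivatives. For $D=f_\mu$ these are all the terms except the one with index $\mu$. Hence
$$u_\mu(f_\mu,\lambda)=I(f_\mu K_\lambda)/I(K_{\lambda+\mu}).$$

Choose $w$ of minimal length with $\mu=w\omega$. The group $N_w=\bar N\cap wNw^{-1}$ has the roots $-\alpha$, where $\alpha>0$ and $\langle\mu,\alpha\rangle<0$. Define $K^w_\lambda$ like $K_\lambda$, with $wNw^{-1}$ in place of $N$. Then $f_\mu=K_\mu^w$.

The Gindikin–Karpelevich formula [He, Ch. IV, §6] gives
$$\int_{N_w}K_\lambda(\bar nx)\,d\bar n=\mathrm{const}\cdot\prod_\alpha c_\alpha(-\lambda-\rho)\cdot K^w_{\lambda+\delta}(x).$$
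The product is over the roots in (4), and neither the constant nor $\delta$ depends on $\lambda$.

Since $f_\mu$ is $N_w$-invariant and $f_\mu K^w_{\lambda+\delta}=K^w_{\lambda+\mu+\delta}$, the $N_w$-integral of $f_\mu K_\lambda$ is (4) times the $N_w$-integral of $K_{\lambda+\mu}$. Integrating over $N_w\backslash\bar N$ completes the proof. ∎

**Example.** On symmetric matrices $\begin{pmatrix}x&y\\y&z\end{pmatrix}$, put $K_{m,n}=x^m(xz-y^2)^n$ and $\bar e=2y\partial_x+z\partial_y$. Formulas (3) and (4) give
$$zK_{m,n}=\frac{\bar e^{\,2}K_{m+1,n}}{2(m+1)(2m+1)}+\frac{2m}{2m+1}K_{m-1,n+1},$$
which can be checked by direct differentiation.

## 5. Proof of Theorem C

We identify densities on $X$ with functions by means of the invariant measure.

**Lemma 3.** *An element $v\in V$ acts on $X$ by the vector field $\operatorname{grad}f_v$, and*
$$\pi_s(v)=\tfrac12[\Delta,f_v]+sf_v.\tag{9}$$

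*Proof.* Let $\xi_v(y)=\frac{d}{dt}\exp(-tv)y\big|_{t=0}$. By equivariance, it suffices to compute $\xi_v$ and its divergence at $o=E$. Write $v=v_{-1}+v_0+v_1$ with $v_j\in\mathfrak l(j)$. Then
$$v=-[E,v]+(v_0+2v_1).$$
The first term lies in $\mathfrak q$, and the second fixes $o$. So $\xi_v(o)=[E,v]\in\mathfrak q$. For $Z\in\mathfrak q$ we have
$$df_v(Z)=B(v,[Z,E])=B([E,v],Z).$$
Hence $\xi_v=\operatorname{grad}f_v$.

The field of $[E,v]\in\mathfrak g$ has zero divergence. The field of $v_0+2v_1$ vanishes at $o$, and its linear part there is $-\operatorname{ad}v_0$ on $\mathfrak l(-1)$. The trace of this map is $\frac12B(v_0,E)=\frac12f_v(o)$. Thus $\Delta f_v=\operatorname{div}\xi_v=\frac12f_v$.

It follows that
$$\pi_s(v)=\xi_v+(\tfrac12+2s)\operatorname{div}\xi_v=\xi_v+(\tfrac14+s)f_v.$$
Since $\frac12[\Delta,f_v]=\xi_v+\frac14f_v$, this is (9). ∎

We next determine the shifts. Choose a compact form $\mathfrak u$ of $\mathfrak l$ that is $\tau$-stable and contains $iE$. The real form $(\mathfrak g\cap\mathfrak u)\oplus(V\cap i\mathfrak u)$ has Cartan involution $\tau$. The orbit of $E$ under its maximal compact subgroup is a standardly embedded symmetric $R$-space, and it is a real form of $\mathbf X$.

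A maximal torus of such a space is a product of planar circles in mutually orthogonal planes [L, EQT]. All Cartan subspaces of $\mathfrak q$ are conjugate under $\mathbf H^0$. Therefore $\Lambda$ has an orthogonal basis $\varepsilon_1,\dots,\varepsilon_r$ such that
$$a\cdot E=w_0+\sum_i\big(a^{\varepsilon_i}w_i+a^{-\varepsilon_i}w_{-i}\big)\qquad(a\in\mathbf A),$$
with all $w_{\pm i}\ne0$. So on $\mathbf A\cdot o$, every $f_v$ is a combination of $1$ and the $K_{\pm\varepsilon_i}$, and each $K_{\pm\varepsilon_i}$ occurs for some $v$.

Let $\mathcal V=\{f_v\}$, and let $V_\omega$ be an irreducible constituent of it. The extreme vector $wK_\omega$ restricts to $K_{w\omega}$ on $\mathbf A\cdot o$. Hence $W\omega\subset\{0,\pm\varepsilon_i\}$. All weights of $\mathcal V$ therefore lie in the convex hull of the $\pm\varepsilon_i$.

The only points of $\Lambda$ in this hull are $0$ and the vertices. So $S\subset\{0,\pm\varepsilon_i\}$. Each vertex is a weight of $\mathcal V$, hence an extreme weight of a constituent. Thus Theorem B(c) applies to it, and the set of vertices is $W$-stable.

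Finally, $\widehat{\Delta\varphi}(\lambda,g)=\chi(\lambda)\widehat\varphi(\lambda,g)$. Apply (1) to the operator $f_v=f_v^t$ in (9). The term with index $\mu$ is multiplied by
$$s+\tfrac12\big(\chi(\lambda)-\chi(\lambda+\mu)\big)=s-\langle\lambda+\rho,\mu\rangle-\tfrac12\langle\mu,\mu\rangle .$$
This is (5). ∎

## 6. The other series

The same shifts govern eigendistributions of any series. Let $\mathbb D$ be the algebra of invariant differential operators. For $z\in\mathbb D$, define $z(\lambda)$ by $zK_\lambda=z(\lambda)K_\lambda$. By Harish-Chandra's theorem, this identifies $\mathbb D$ with the $W$-invariant polynomials in $\lambda+\rho$.

Let $\mathcal E_\lambda$ be the space of distributions $T$ on $X$ with $zT=z(\lambda)T$ for all $z$. Every series in the Plancherel formula, including the discrete series, is built from such distributions.

**Corollary D.** *In the setting of Theorem C, let $\mu$ range over $\{0,\pm\varepsilon_i\}$. Suppose that the points $\lambda+\rho+\mu$ are pairwise non-conjugate under $W$. Then for $T\in\mathcal E_\lambda$ we have $f_vT=\sum_\mu T_\mu$ with $T_\mu\in\mathcal E_{\lambda+\mu}$, and*
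$$\pi_s(v)T=\sum_\mu\Big(s+\langle\lambda+\rho,\mu\rangle+\tfrac12\langle\mu,\mu\rangle\Big)T_\mu .$$

*Proof.* For $z\in\mathbb D$, write $\prod_\mu\big(t-z(\xi+\mu)\big)=\sum_ia_i(\xi)t^i$. The set of shifts is $W$-stable, so each $a_i$ comes from an element of $\mathbb D$.

For $\nu\in\Lambda^+$, a highest weight of $\mathcal V\otimes V_\nu$ is $\nu$ plus a weight of $\mathcal V$. Hence $f_vV_\nu\subset\bigoplus_\mu V_{\nu+\mu}$. So the operator $\sum_iz^if_va_i$ kills $\mathbb C[\mathbf X]$, and it is therefore zero. This gives
$$\prod_\mu\big(z-z(\lambda+\mu)\big)f_vT=0\qquad\text{for every }z\in\mathbb D.$$

The algebra $\mathbb D$ is generated by finitely many elements $z$ for which the values $z(\lambda+\mu)$ are distinct. So $f_vT$ is a finite sum of joint eigenvectors. Each of their characters takes, at every $z$, one of the values $z(\lambda+\mu)$. A vector space is not a finite union of proper subspaces, so each character is evaluation at a single $\lambda+\mu$. Now apply (9). ∎

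**Scope.** Theorems B and C are identities on test functions; I make no claim about domains of self-adjointness. When the discrete parameter $\nu$ is near a wall of $\Sigma_0$, formulas (1) and (5) remain valid. Their coefficients are then computed by the finite matrix inversions of Lemma 2 rather than by (2)–(4).
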